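# A short proof of cutoff for the signed Bernoulli–Laplace model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schoolfield proved that the signed Bernoulli–Laplace chain on $n$ balls mixes in $\ell^2$ after $\frac14 n(\log n+c)$ steps, using the representation theory of the hyperoctahedral group. We give a short, self-contained proof that uses no representation theory and computes no spectrum. The derivative of the return probability of the unsigned chain is an explicit multiple of the return probability with two fewer balls, and induction on $n$ then gives a closed-form bound. We also obtain cutoff for all rack sizes, and close the factor-two gap that Schoolfield left open for his paired flips model.

## 1. The result and earlier work

Fix $n\ge2$ and $0\le r\le n$. There are $n$ labelled balls, each with a charge $\pm1$. One rack holds $r$ of them and another holds the rest. A state is a pair $(\sigma,A)$, where $\sigma\in\{\pm1\}^n$ lists the charges and $A\subseteq[n]$ is the set of balls on the first rack. The state space $X$ has $2^n\binom nr$ elements.

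At each step, choose balls $a,b\in[n]$ independently and uniformly, and apply the transposition $(a\,b)$ to $A$. We call $(a\,b)$ a *random transposition*; it is the identity if $a=b$. Then give each ball in $\{a,b\}$ a new independent uniform charge. This is the independent flips model of Schoolfield [10, §3.1].

Let $P$ be the transition matrix and let $x$ be the initial state, in which all charges are positive. Put

$$
d(k)=\frac12\sum_{y\in X}\Big|P^k(x,y)-\frac1{|X|}\Big|,
\qquad
\chi^2(k)=|X|\sum_{y\in X}\Big(P^k(x,y)-\frac1{|X|}\Big)^2 .
$$

By Cauchy–Schwarz, $d(k)\le\frac12\chi(k)$. In the notation of [10], $P^k(x,\cdot)$ is $\widetilde{P^{*k}}$, and $\chi(k)=|X|^{1/2}\|\widetilde{P^{*k}}-\widetilde U\|_2$.

**Theorem 1.** *For all $n\ge 2$, $0\le r\le n$ and $k\ge1$,*

$$
\chi^2(k)\le \exp\big(4ne^{-4k/n}\big)-1. \tag{1}
$$

*Moreover, for every $c\ge0$:*

*(a) if $k\ge\frac14n(\log n+c)$, then $d(k)\le\frac12\chi(k)\le4e^{-c/2}$;*

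*(b) if $0\le k\le\frac14n(\log n-c)$, then $d(k)\ge1-16e^{-c}$.*

*Hence, for any choice of $r=r(n)$, the chain has cutoff at $\frac14n\log n$ with window $O(n)$, both in total variation and in $\ell^2$.*

### Earlier work

Part (a), with an unspecified universal constant in place of $4$, is the main theorem of [10] (Theorem 3.1.3). The proof there decomposes an induced representation of $\mathbb Z_2\wr S_n$ and evaluates characters and Fourier transforms. It then quotes from Diaconis and Shahshahani [2] an estimate for the spectral sum of the unsigned model,

$$
\sum_{1\le i\le n/2}\left[\binom ni-\binom n{i-1}\right]e^{-ti(n-i+1)}. \tag{2}
$$

Schoolfield also proves a matching lower bound when $r$ is not too small, using spherical functions. I know of no other proof of his theorem.

For the unsigned model there are more elementary arguments. Forsström and Jonasson [3] derive its eigenvalues and multiplicities without representation theory. Hermon, Kozma and Salez [4] recently proved $\ell^2$ bounds for much more general exclusion processes. Both approaches require a spectral decomposition, followed by an estimate of a sum like (2). The probabilistic proofs in [1, 5, 7] concern total variation, which is weaker than the $\ell^2$ distance in (a).

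### What is new

The main contribution is the proof of (a) in Sections 2 and 3. One induction replaces the eigenvalues, their multiplicities and the estimate of (2). One conditioning handles the charges. The only background needed is the spectral theorem for symmetric matrices and basic facts about graph Laplacians. No result from the references is used.

The explicit bound (1) and the lower bound for every $r$ go beyond [10]. So does the result on paired flips in Section 5, which is not needed for Theorem 1.

Three ingredients have precedents.

- The cancellation behind (4) below appears, for eigenfunctions, in Vorob'ev, Mogilnykh and Valyuzhenich [9, Lemma 1]. Here we turn it into a differential recursion for return probabilities, and bound the solution in closed form.
- The exponential moment of the number of untouched sites is familiar from lamplighter walks [6, 8].
- The lower bound is the standard second moment argument for the hypercube.

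## 2. The unsigned chain

The Johnson graph $J(n,r)$ has the $r$-subsets of $[n]$ as vertices. Two sets are adjacent, written $A\sim A'$, if they differ by one exchange. The graph is connected and vertex-transitive, of degree $r(n-r)$. Its Laplacian $\Delta=\Delta_{n,r}$ is

$$
\Delta f(A)=\sum_{A'\sim A}\big(f(A)-f(A')\big).
$$

Write $p_t=e^{-t\Delta}$ and

$$
h_{n,r}(t)=\operatorname{tr}p_t=\binom nr\,p_t(A,A).
$$

**Lemma 2.** *For all $0\le r\le n$ and $t\ge0$,*

$$
h_{n,r}(t)\le g_n(t):=\exp\big(2ne^{-nt}\big).
$$

*Proof.* If $r\in\{0,n\}$, then $h_{n,r}=1$ and there is nothing to prove. This covers $n\le1$. We use induction on $n$, and assume $0<r<n$. The key identity is

$$
-h_{n,r}'(t)=n(n-1)\,e^{-nt}\,h_{n-2,r-1}(t). \tag{3}
$$

To prove it, fix a vertex $A$ and a neighbour $A'=A-a+b$, where $+$ and $-$ denote adding and removing an element. The $(r-1)$-subsets $B$ of $[n]\setminus\{a,b\}$ form a copy of $J(n-2,r-1)$. On these sets define

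$$
u_t(B)=p_t(B+a,A)-p_t(B+b,A).
$$

The neighbours of $B+a$ are of three kinds:

- the sets $B'+a$ with $B'\sim B$;
- the set $B+b$;
- the $n-r-1$ sets $B+z$ with $z\notin B\cup\{a,b\}$, and the $r-1$ sets $B-z+a+b$ with $z\in B$.

Exchanging $a$ and $b$ gives the neighbours of $B+b$. The $n-2$ sets of the third kind are common to both lists. Subtract the equation $\partial_tp_t=-\Delta p_t$ at $B+b$ from the same equation at $B+a$. The values at the common neighbours cancel, and the three kinds contribute, in order,

$$
-\partial_tu_t=\Delta_{n-2,r-1}u_t+2u_t+(n-2)u_t. \tag{4}
$$

Thus $u_t=e^{-nt}e^{-t\Delta_{n-2,r-1}}u_0$, where $u_0$ is the indicator of the vertex $A-a$. Evaluating at that vertex gives

$$
p_t(A,A)-p_t(A',A)=e^{-nt}\,h_{n-2,r-1}(t)\Big/\binom{n-2}{r-1}.
$$

The sum of the left side over the $r(n-r)$ neighbours $A'$ is $-\partial_tp_t(A,A)$. Since $r(n-r)\binom nr=n(n-1)\binom{n-2}{r-1}$, this proves (3).

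Next, the function $y\mapsto ye^{-yt}$ has derivative $(1-yt)e^{-yt}\ge-e^{-2}$. Therefore

$$
g_{j-1}(t)\le \exp(2e^{-2})\,g_j(t)\le\sqrt2\,g_j(t)\qquad(j\ge1). \tag{5}
$$

By (3), the induction hypothesis and (5),

$$
-h_{n,r}'(t)\le n^2e^{-nt}g_{n-2}(t)\le2n^2e^{-nt}g_n(t)=-g_n'(t).
$$

Both $h_{n,r}$ and $g_n$ tend to $1$ at infinity, the former because the graph is connected. Integrating from $t$ to $\infty$ completes the induction. $\square$

For a permutation $\pi$, let $F_r(\pi)$ be the number of $r$-sets $A$ with $\pi A=A$.

**Corollary 3.** *If $\pi$ is a product of $m$ independent random transpositions of $n\ge1$ balls, then for every integer $r$,*

$$
\mathbb E F_r(\pi)\le\exp\big(2ne^{-2m/n}\big).
$$

*Proof.* We may assume $0\le r\le n$, since otherwise $F_r=0$. A random transposition moves a set to each of its neighbours with probability $2/n^2$. The Laplacian eigenvalues of a regular graph lie between $0$ and twice the degree, so those of $\Delta$ lie in $[0,n^2/2]$. Since $0\le1-y\le e^{-y}$ on $[0,1]$,

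$$
\mathbb EF_r(\pi)=\operatorname{tr}\Big(I-\frac2{n^2}\Delta\Big)^m\le h_{n,r}(2m/n^2).
$$

Now apply Lemma 2. $\square$

## 3. Adding the charges: proof of (1) and (a)

Put $m=2k$ and $\theta=e^{-2m/n}=e^{-4k/n}$. Each choice of $(a,b)$ gives a symmetric transition matrix, so $P$ is symmetric. Hence

$$
1+\chi^2(k)=|X|\sum_yP^k(x,y)^2=|X|\,P^m(x,x). \tag{6}
$$

Run the chain for $m$ steps from $x=(\sigma,A)$. Let $\pi$ be the product of the transpositions used, and let $U$ be the set of balls never chosen. Given the chosen pairs, the charges in $U$ are unchanged and the others are independent and uniform. So

$$
P^m(x,x)=\mathbb E\big[2^{|U|-n}\,\mathbf 1\{\pi A=A\}\big].
$$

By relabelling, the right side is the same for every $r$-set $A$. Summing over $A$, and noting that $2^{|U|}$ counts the subsets of $U$, we get

$$
1+\chi^2(k)=\mathbb E\big[2^{|U|}F_r(\pi)\big]=\sum_{S\subseteq[n]}\mathbb E\big[F_r(\pi)\,\mathbf 1\{S\subseteq U\}\big].
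$$

The term $S=[n]$ vanishes because $m\ge1$. Fix $S$ of size $s<n$. The event $S\subseteq U$ has probability $(1-s/n)^{2m}\le\theta^s$. Conditionally on it, $\pi$ is a product of $m$ independent random transpositions of the other $n-s$ balls. An invariant $r$-set then consists of a subset $B\subseteq S$ and an invariant $(r-|B|)$-subset of $[n]\setminus S$. Applying Corollary 3 for each of the $2^s$ choices of $B$ gives

$$
\mathbb E\big[F_r(\pi)\mid S\subseteq U\big]\le2^s\exp\big(2(n-s)e^{-2m/(n-s)}\big)\le2^se^{2n\theta}.
$$

Therefore

$$
1+\chi^2(k)\le e^{2n\theta}\sum_{s=0}^n\binom ns(2\theta)^s=e^{2n\theta}(1+2\theta)^n\le e^{4n\theta},
$$

which is (1).

If $k\ge\frac14n(\log n+c)$ with $c\ge0$, then $n\theta\le e^{-c}\le1$. By convexity,

$$
\chi^2(k)\le \exp(4e^{-c})-1\le(e^4-1)e^{-c}\le64e^{-c}.
$$

This proves (a), and with it Schoolfield's theorem. $\square$

## 4. The lower bound: proof of (b)

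Let $W=\sum_i\sigma_i$ be the total charge. Under the uniform distribution, $W$ has mean $0$ and variance $n$.

After $k$ steps, a product of distinct charges has mean equal to the probability that none of the balls involved has been chosen. Thus

$$
\mathbb E\sigma_i=\alpha:=(1-1/n)^{2k},\qquad
\mathbb E\sigma_i\sigma_j=(1-2/n)^{2k}\le\alpha^2\quad(i\ne j).
$$

So $W$ has mean $n\alpha$ and variance at most $n$. Chebyshev's inequality, applied under both distributions with threshold $n\alpha/2$, gives

$$
d(k)\ge1-\frac8{n\alpha^2}.
$$

Suppose $4k\le n(\log n-c)$ with $c\ge0$. Using $1-1/n\ge e^{-1/(n-1)}$ and $n\le2^{n-1}$, we obtain

$$
n\alpha^2\ge n\,(e^c/n)^{n/(n-1)}\ge n^{-1/(n-1)}e^c\ge e^c/2. \tag{7}
$$

Hence $d(k)\ge1-16e^{-c}$. This completes the proof of Theorem 1. $\square$

## 5. A further application: paired flips

In the *paired flips* model [10, §3.4], the balls move as before. With probability $\frac12$ all charges in the set $\{a,b\}$ are reversed, and otherwise none is. Schoolfield obtained an upper bound of $\frac12n\log n$ steps and a lower bound of $\frac14n\log n$ steps, and left the gap open. Lemma 2 closes it. In this section, $d$ and $\chi$ refer to the paired flips chain.

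**Theorem 4.** *There is a universal constant $C$ such that, for all $n\ge2$ and $0\le r\le n$,*

$$
\chi^2(k)\le C\sqrt n\,e^{-2k/n}\qquad\text{whenever }k\ge\tfrac14n\log n.
$$

*Also, $d(k)\ge1-24e^{-c}$ whenever $c\ge0$ and $0\le k\le\frac14n(\log n-c)$.*

At $k=\frac14n(\log n+c)$ the upper bound is $Ce^{-c/2}$, so this chain also has cutoff at $\frac14n\log n$. At $k=\frac12n(\log n+c)$ it is $Ce^{-c}/\sqrt n$, which implies [10, Theorem 3.4.3].

*Proof of the upper bound.* Put $m=2k$, $t=2m/n^2$ and $\varepsilon=ne^{-nt}\le1$. Then $g_n(t)=e^{2\varepsilon}\le e^2$. We must show that $\chi^2(k)\le C\sqrt\varepsilon$.

The chain is symmetric, so (6) still holds. For the charges $\sigma$ at time $m$, expand

$$
2^n\,\mathbf 1\{\sigma_i=1\text{ for all }i\}=\prod_i(1+\sigma_i)=\sum_{S\subseteq[n]}\prod_{i\in S}\sigma_i.
$$

Let $E_S$ be the event that every chosen set $\{a,b\}$ meets $S$ in an even number of points. Given the chosen pairs, $\prod_{i\in S}\sigma_i$ has mean $\mathbf 1_{E_S}$. Summing over $A$ as in Section 3 gives

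$$
1+\chi^2(k)=\sum_{S\subseteq[n]}T_S,\qquad T_S=\mathbb E\big[F_r(\pi)\mathbf 1_{E_S}\big].
$$

*The empty set.* Corollary 3 gives $T_\varnothing\le e^{2\varepsilon}\le1+e^2\varepsilon$.

*The full set.* The event $E_{[n]}$ says that $a\ne b$ at every step, so

$$
T_{[n]}=\operatorname{tr}\Big(\big(1-\tfrac1n\big)I-\tfrac2{n^2}\Delta\Big)^m.
$$

The matrix in parentheses has eigenvalues $1-y$ with $1/n\le y\le1+1/n$. If $n\ge4$, then $y\le5/4$, so $|1-y|\le e^{-y}$ and $T_{[n]}\le e^{-m/n}h_{n,r}(t)$. If $n\le3$, there are at most three eigenvalues, each of modulus at most $1-1/n$. In both cases,

$$
T_{[n]}\le e^2e^{-m/n}\le e^2\sqrt\varepsilon.
$$

*The other sets.* Let $s=\min(|S|,n-|S|)\ge1$. On $E_S$, no chosen pair has one ball in $S$ and one outside. So $T_S\le\operatorname{tr}M^m$, where $M$ is the substochastic matrix on $r$-sets that discards such steps.

The matrix $M$ preserves the number $i$ of elements of $A$ in the part of size $s$. The corresponding block is

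$$
I-\frac2{n^2}\Big(s(n-s)I+\Delta_{s,i}\otimes I+I\otimes\Delta_{n-s,r-i}\Big).
$$

Its eigenvalues are nonnegative, because $s(n-s)+\frac12s^2+\frac12(n-s)^2=\frac12n^2$. Arguing as in Corollary 3, and then using $h_{s,i}\le\binom si$, Lemma 2 and (5), we find

$$
T_S\le e^{-ts(n-s)}\sum_ih_{s,i}(t)\,h_{n-s,r-i}(t)
\le e^{-ts(n-s)}\,2^sg_{n-s}(t)
\le e^2\,3^se^{-ts(n-s)}.
$$

Since $1\le s\le n/2$, we have $s(n-s)/n\ge\frac12$, and Bernoulli's inequality gives $n^{2s/n}\le1+2s$. Therefore

$$
e^{-ts(n-s)}=(\varepsilon/n)^{s(n-s)/n}\le\sqrt\varepsilon\;n^{-s}(1+2s)^{s/2}.
$$

At most $2n^s/s!$ sets $S$ have a given value of $s$. Adding the three cases gives

$$
\chi^2(k)\le2e^2\sqrt\varepsilon\,\Big(1+\sum_{s\ge1}\frac{3^s(1+2s)^{s/2}}{s!}\Big).
$$

The series converges because $s!\ge(s/e)^s$.

*Proof of the lower bound.* Use the events $E_{\{i\}}$ and $E_{\{i,j\}}$, now for $k$ steps. They give $\mathbb E\sigma_i=\alpha=(1-1/n)^{2k}$ and, for $i\ne j$,

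$$
\mathbb E\sigma_i\sigma_j=\Big(1-\frac4n+\frac6{n^2}\Big)^k\le\alpha^2+\frac{4k}{n^3}.
$$

The inequality holds because the base lies in $[0,1]$ and exceeds $(1-1/n)^4$ by at most $4/n^3$. Since $4k\le n\log n$, we get $\operatorname{Var}W\le n+\log n\le2n$. Chebyshev's inequality and (7) now give

$$
d(k)\ge1-\frac{12}{n\alpha^2}\ge1-24e^{-c}.\qquad\square
$$
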